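\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dq}{\overline{\partial}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ra}{\mathcal{R}}
\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[The $\dq$-Neumann operator at isolated singularities]
{A short proof of the compactness of the $\dq$-Neumann operator at isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Hermitian complex space of pure dimension $n$ with isolated singularities.
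We give a short proof of Ruppenthal's theorem that the $\dq$-Neumann operator on $(p,q)$-forms
is compact for $q\geq1$ and $p+q\neq n-1,n$. It uses neither a resolution of singularities
nor solution operators for $\dq$ near the singular points. The main step is a Hardy inequality
whose constant is just good enough to show that forms vanishing near the singularities are dense
in the domain of the Dirichlet form.
\end{abstract}

\maketitle

\section{Introduction}

Much of the $L^2$-theory of the Cauchy--Riemann equations is encoded in the $\dq$-Neumann operator,
the Green operator of the complex Laplacian. On a compact manifold, or on a strongly pseudoconvex
domain, this operator is compact by the estimates of G\r{a}rding and Kohn (see \cite{Ko}, \cite{FK}).

On a singular space there are two further difficulties. Forms of bounded energy might concentrate at
a singular point. Moreover, the metric on the regular part is incomplete, so an estimate for test forms
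need not hold on the whole domain of the operators. We show that at isolated singularities both
difficulties can be settled by the Bochner--Kodaira--Nakano inequality and piecewise linear cut-off functions.

Let $X$ be a Hermitian complex space\footnote{That is, $X$ is reduced, and its regular part carries a metric which,
near each point of $X$, is the restriction of a smooth Hermitian metric under a local embedding into some $\C^L$.}
of pure dimension $n$ with isolated singularities, and let $\Omega\subset\subset X$ be open.
Put $A=\Omega\cap\Sing X$ and $\Omega^*=\Omega-A$.
We write $\dq_w$ for the maximal $L^2$-extension of $\dq$ on $\Omega^*$, defined in the sense of distributions,
and $\Box=\dq_w\dq_w^*+\dq_w^*\dq_w$. When $\Box$ has closed range in $L^2_{p,q}(\Omega^*)$, the $\dq_w$-Neumann
operator $N_{p,q}$ is defined to be $0$ on $\ker\Box$ and the inverse of $\Box$ on $(\ker\Box)^\perp$.

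\begin{thm}\label{thm:main}
Suppose that $b\Omega$ is empty, or that it is smooth, strongly pseudoconvex and disjoint from $\Sing X$.
Let $q\geq1$ and $p+q\neq n-1,n$. Then $\dq_w$ has closed range in $L^2_{p,q}(\Omega^*)$ and in
$L^2_{p,q+1}(\Omega^*)$, the operator $\Box$ on $L^2_{p,q}(\Omega^*)$ has closed range and
finite-dimensional kernel, and $N_{p,q}$ is compact.
\end{thm}

This contains the main theorem of Ruppenthal \cite[Theorem 1.1]{R}. There $X$ is assumed to be Stein if
$b\Omega\neq\emptyset$, and $q=1$ is required if $\Omega=X$ is compact and $p+q=n+1$.
{\O}vrelid and Ruppenthal \cite{OR} removed these restrictions, and they also treated more general
boundaries and all degrees with $p=0$. Both proofs rest on the weighted solution operators of
Forn{\ae}ss, {\O}vrelid and Vassiliadou \cite{FOV} and on Hironaka's theorem.
For projective varieties and $|p+q-n|\geq2$, discreteness of the spectrum had been deduced earlier by
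Grieser and Lesch \cite{GL} from estimates of Pardon and Stern \cite{PS}.

We work directly with the space $\D=\Dom\dq_w\cap\Dom\dq_w^*\subset L^2_{p,q}(\Omega^*)$ and its graph norm.
Compactness of $\D\hookrightarrow L^2$ is unaffected by passing to an equivalent metric. So we may suppose
that near each point of $A$ the metric is induced by the Euclidean metric of $\C^L$. Let $r$ be the
Euclidean distance to that point. All that we need to know about the singularities is the following.

\begin{thm}\label{thm:estimate}
For such a metric and $p+q\neq n-1,n$, the forms which vanish near $A$ are dense in $\D$, and
\[
\|u\|_{\{r<\epsilon\}}\leq 4\epsilon\|u\|_\D+2\|u\|_{\{\epsilon<r<2\epsilon\}}
\quad\text{for all $u\in\D$ and all small $\epsilon>0$.}
\]
\end{thm}

For forms vanishing near $A$ the estimate is immediate, so the point is the density.
A form $u$ which is orthogonal in $\D$ to these forms satisfies $(\Delta+1)u=0$, where $\Delta$ is the formal
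$\dq$-Laplacian. In degrees at distance at least two from $n$, a Hardy inequality shows that $L^2$-solutions
of this equation stay in $L^2$ after division by $r$. We apply this to $u$, or to $\dq u$ if $p+q=n+1$.
One integration by parts then gives $u=0$.

The ingredients have earlier sources. Lemma \ref{lem:hardy} is an estimate of Donnelly--Fefferman type \cite{DF}.
Such estimates were brought to isolated singularities by Ohsawa \cite{O}, using complete metrics, and by
Pardon and Stern \cite{PS}, using the incomplete metric. The latter already obtain $u/r\in L^2$ for
forms of finite energy and degree at most $n-2$ (Proposition 2.27 of the preprint version of \cite{PS}).
Passing from degree $n+1$ to degree $n+2$ is used in \cite{GL} to prove an $L^2$-Stokes theorem.
The proof of Lemma \ref{lem:decay} is Agmon's method \cite{Ag}, as applied to essential self-adjointness by
Nenciu and Nenciu \cite{NN} and by Colin de Verdi\`ere and Truc \cite{CT}.
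Lemma \ref{lem:green} is an abstract form of known facts, see Hefer and Lieb \cite{HL} and
\c{C}elik and Straube \cite{CS}. Our contribution is the observation that the constant in the Hardy inequality is
exactly the one which Agmon's method requires, and the resulting short treatment of all the degrees in
Theorem \ref{thm:main}. Apart from standard functional analysis and elliptic theory, we quote only the
Bochner--Kodaira--Nakano inequality and Kohn's estimate at smooth boundary points.

Section \ref{sec:hardy} contains the local analysis at a singular point, and Section \ref{sec:green} the
functional analysis. In Section \ref{sec:compact} we prove the two theorems and note the dual statement for the
minimal extension $\dq_s$.

\section{Hardy inequalities on punctured analytic sets}\label{sec:hardy}

On a Hermitian manifold, let $\theta$ be the formal adjoint of $\dq$, and put
\[
D=\dq+\theta,\qquad \Delta=D^2=\dq\theta+\theta\dq .
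\]
These operators act in the sense of distributions. If $v$ has pure bidegree, then $|Dv|^2=|\dq v|^2+|\theta v|^2$.
We write $\|\cdot\|_V$ for the $L^2$-norm over a set $V$.
For a real, locally Lipschitz function $\chi$, let $E_\chi v=\dq\chi\wedge v$, with pointwise adjoint $E_\chi^*$. Then
\begin{equation}\label{eq:product}
\begin{gathered}
\dq(\chi v)=\chi\dq v+E_\chi v,\qquad \theta(\chi v)=\chi\theta v-E_\chi^*v,\\
|(E_\chi\pm E_\chi^*)v|=|\dq\chi|\,|v| .
\end{gathered}
\end{equation}

Now let the metric be K\"ahler, with K\"ahler form $\omega$, and let $\Lambda$ be the adjoint of $\omega\wedge\cdot\,$.
The Bochner--Kodaira--Nakano inequality says that
\begin{equation}\label{eq:BKN}
\int\big\langle[i\partial\dq\varphi,\Lambda]u,u\big\rangle e^{-\varphi}\,dV
\leq\int\big(|\dq u|^2+|e^{\varphi}\theta(e^{-\varphi}u)|^2\big)e^{-\varphi}\,dV
\end{equation}
for smooth real functions $\varphi$ and smooth $(p,q)$-forms $u$ with compact support.
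If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $i\partial\dq\varphi$ with respect to $\omega$, then the
eigenvalues of $[i\partial\dq\varphi,\Lambda]$ on $(p,q)$-forms are
\begin{equation}\label{eq:eigen}
\sum_{j\in I}\lambda_j+\sum_{j\in J}\lambda_j-\sum_{j=1}^n\lambda_j,\qquad |I|=p,\quad |J|=q .
\end{equation}
For both facts see \cite[VI.5 and VII.1--2]{D}.

In the rest of this section, $U=Y-\{0\}$, where $Y$ is a closed analytic subset of pure dimension $n$ of the ball
$\{|z|<3\}\subset\C^L$ and is smooth outside $0$. Let $r=|z|$, and give $U$ the K\"ahler form
$\omega=i\partial\dq r^2$. In this normalization the $d\bar z_j$ are orthonormal on $\C^L$.
Restriction to $U$ does not increase the length of a covector, so
\begin{equation}\label{eq:gradient}
|\dq r^2|\leq r,\qquad\text{that is,}\qquad |\dq r|\leq 1/2 .
\end{equation}

\begin{lem}\label{lem:hardy}
Let $v$ be a $(p,q)$-form with compact support in $U$ such that $v,Dv\in L^2$, and let $k=p+q$.

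(i) If $|k-n|\geq2$, then $\|v/r\|\leq2\|Dv\|$.

(ii) If $k\neq n$ and $\supp v\subset\{r\leq R\}$, then $\|v\|\leq 2R\|Dv\|$.
\end{lem}

\begin{proof}
Suppose that $\varphi$ is smooth and real, $w$ is continuous and positive, and
\begin{equation}\label{eq:weight}
[i\partial\dq\varphi,\Lambda]\geq w^2\quad\text{and}\quad|\dq\varphi|\leq w\qquad\text{on }\supp v .
\end{equation}
Inserting $u=e^{\varphi/2}v$ in \eqref{eq:BKN} and using \eqref{eq:product}, we get
\[
\|wv\|\leq\big\|Dv+\tfrac12(E_\varphi+E_\varphi^*)v\big\|\leq\|Dv\|+\tfrac12\|wv\| .
\]
Here \eqref{eq:BKN} applies to $u$ because, by Friedrichs' lemma, $u$ is a limit in the graph norm of $D$ of smooth forms
supported in a fixed compact set. Thus $\|wv\|\leq2\|Dv\|$.

Let $\sigma$ be the sign of $k-n$. For (ii), take $\varphi=\sigma r^2/R^2$ and $w=1/R$. Then \eqref{eq:weight} is clear
from \eqref{eq:eigen} and \eqref{eq:gradient}.

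For (i), take $\varphi=\sigma\log r^2$ and $w=1/r$. Then $|\dq\varphi|\leq w$ by \eqref{eq:gradient}. The form
\[
r^2\,i\partial\dq\log r^2=\omega-r^{-2}\,i\partial r^2\wedge\dq r^2
\]
has the eigenvalues $1-t,1,\dots,1$, where $t=|\dq r^2|^2/r^2\in[0,1]$. The corresponding numbers \eqref{eq:eigen}
differ from $k-n$ by at most $t$. Hence $[i\partial\dq\varphi,\Lambda]\geq(|k-n|-1)/r^2\geq w^2$.
\end{proof}

In the next proof, the constant $2$ in (i) cancels the constant $1/2$ in \eqref{eq:gradient}.

\begin{lem}\label{lem:decay}
Let $g\in L^2_{p,q}(U)$ be smooth with $\Delta g=-g$, and let $|p+q-n|\geq2$.
Then $g/r$ is square-integrable on $U$, and $Dg$ is square-integrable on $\{r<1\}$.
\end{lem}

\begin{proof}
Let $\chi$ be a real Lipschitz function with compact support in $U$, and put $c=E_\chi-E_\chi^*$.
Since $D(\chi g)=\chi Dg+cg$ and $D(\chi^2g)=\chi^2Dg+2\chi cg$, we have
\[
\|D(\chi g)\|^2=\operatorname{Re}\big(Dg,D(\chi^2g)\big)+\|cg\|^2=-\|\chi g\|^2+\|cg\|^2 .
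\]
We take $\chi=h(r)$, where $0<\delta\leq\epsilon<1/2$ and
\[
h(t)=\min\big\{(t-\delta)_+/\epsilon,\ 1,\ (2-t)_+\big\}.
\]
Then $|cg|\leq\frac12|h'(r)||g|$, and Lemma \ref{lem:hardy}(i) gives
\begin{equation}\label{eq:agmon}
\int_U\frac{h(r)^2}{r^2}|g|^2\,dV\leq4\|D(\chi g)\|^2\leq\int_Uh'(r)^2|g|^2\,dV .
\end{equation}
On $(\delta+\epsilon,1)$ we have $h=1$, and on $(1,2)$ we have $|h'|=1$. On $(\delta,\delta+\epsilon)$,
\[
h'(t)^2-\frac{h(t)^2}{t^2}=\frac{1-(1-\delta/t)^2}{\epsilon^2}\leq\frac{2}{\epsilon^2}\cdot\frac{\delta}{t}.
\]
Therefore
\[
\int_{\{\delta+\epsilon<r<1\}}\frac{|g|^2}{r^2}\,dV\leq\|g\|^2+\frac{2}{\epsilon^2}\int_{\{r>\delta\}}\frac{\delta}{r}\,|g|^2\,dV .
\]
As $\delta\to0$, the last integral tends to $0$ by dominated convergence. Letting then $\epsilon\to0$, we find $g/r\in L^2(U)$.

Finally, take $\delta=\epsilon$. Then $|h'(t)|\leq2/t$ for almost all $t$, so the second inequality in \eqref{eq:agmon} gives
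$\|Dg\|_{\{2\epsilon<r<1\}}\leq\|g/r\|$. Let $\epsilon\to0$.
\end{proof}

\section{Green operators under a change of metric}\label{sec:green}

Let $T:H_0\to H_1$ and $S:H_1\to H_2$ be closed, densely defined operators between Hilbert spaces, with
$\Ra(T)\subset\ker S$, where $\Ra$ denotes the range. The space $\D=\Dom S\cap\Dom T^*$ is a Hilbert space with
\[
(u,v)_\D=(u,v)+(Su,Sv)+(T^*u,T^*v).
\]
The operator $\Box=TT^*+S^*S$, on its natural domain, is self-adjoint and non-negative
(Gaffney's theorem, see \cite[Proposition 1.3.8]{FK} or \cite{BL}).
The subspaces $\ker\Box$, $\Ra(T)$ and $\Ra(S^*)$ are mutually orthogonal.

\begin{lem}\label{lem:green}
Suppose that the inclusion $\D\hookrightarrow H_1$ is compact.

(i) The operators $T$, $S$ and $\Box$ have closed range, $\ker\Box$ is finite-dimensional, and the Green operator $N$ of $\Box$ is compact.

(ii) If the inner products of the $H_j$ are replaced by equivalent ones, then the resulting space $\D'$ is again compactly included in $H_1$.
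\end{lem}

\begin{proof}
(i) The operator $G=(1+\Box)^{-1}$ satisfies $\|Gu\|_\D^2=(u,Gu)\leq\|u\|^2$, so it is compact on $H_1$.
By the spectral theorem, $\Box$ has closed range and finite-dimensional kernel, and $N$ is compact.
With $\Pi$ the projection onto $\ker\Box$, every $u\in H_1$ has the orthogonal decomposition
\begin{equation}\label{eq:hodge}
u=\Pi u+TT^*Nu+S^*SNu .
\end{equation}
For $u$ in the closure of $\Ra(T)$ only the second term can be non-zero, so $\Ra(T)$ is closed.
In the same way $\Ra(S^*)$ is closed, and hence so is $\Ra(S)$.

(ii) Write \eqref{eq:hodge} as $u=TKu+Pu$, with $K=T^*N$ and $P=\Pi+S^*SN$.
The operator $K$ is compact because $\|Ku\|^2\leq(u,Nu)$.
For $u\in\Dom S$ we have $T^*Pu=0$, $SPu=Su$ and $\|Pu\|\leq\|u\|$.
So $P$ is bounded from $\Dom S$, with its graph norm, to $\D$, and therefore compact from $\Dom S$ to $H_1$.

Denote the new inner products by a prime, and the new adjoint of $T$ by $T^\dagger$.
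If $u_j\to0$ weakly in $\D'$, then $u_j\to0$ weakly in $\Dom S$. Hence $Ku_j\to0$ and $Pu_j\to0$ in norm, and
\[
(u_j,u_j)'=(T^\dagger u_j,Ku_j)'+(u_j,Pu_j)'\longrightarrow0 .\qedhere
\]
\end{proof}

\section{The $\dq$-Neumann operator on spaces with isolated singularities}\label{sec:compact}

Let $X$ and $\Omega$ be as in Theorem \ref{thm:main}. We use Section \ref{sec:green} with $H_j=L^2_{p,q-1+j}(\Omega^*)$
and with $T$ and $S$ given by $\dq_w$. Thus $\dq_w^*u=\theta u$ for $u\in\D$, and $(u,v)_\D=(u,v)+(Du,Dv)$.
Multiplication by a bounded Lipschitz function preserves $\Dom\dq_w$. By duality it preserves $\Dom\dq_w^*$, and so $\D$.

\subsection{Approximation near the singular set}

The set $A$ is finite. Choose disjoint neighborhoods in $\Omega$ of its points, together with embeddings which induce the metric.
After translating, dilating and shrinking, each neighborhood is a closed analytic subset of a ball $\{|z|<4\}$ whose only singular point is $0$.
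Let $\kappa$, $0\leq\kappa\leq1$, be a smooth function with compact support in these neighborhoods and equal to $1$ where $|z|\leq3$.
If $\gamma$ is the given metric and $\gamma_e$ the Euclidean one, we call
\[
\gamma_0=\kappa\gamma_e+(1-\kappa)\gamma
\]
the \emph{model metric}. It is uniformly equivalent to $\gamma$ on $\Omega^*$ and equal to $\gamma$ near $b\Omega$.
The results of Section \ref{sec:hardy} hold for $\gamma_0$ on the union $U$ of the punctured neighborhoods $\{0<|z|<3\}$, with $r=|z|$.
The precise form of Theorem \ref{thm:estimate} is:

\begin{thm}\label{thm:density}
Give $\Omega^*$ the model metric, and let $p+q\neq n-1,n$. Then the subspace $\D_0$ of forms vanishing near $A$ is dense in $\D$, and
\begin{equation}\label{eq:estimate}
\|u\|_{\{r<\epsilon\}}\leq4\epsilon\|Du\|+2\|u\|_{\{\epsilon<r<2\epsilon\}}\qquad\text{for } u\in\D,\ 0<\epsilon<1/2 .
\end{equation}
\end{thm}

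\begin{proof}
Let $\psi=\psi_\epsilon=\min\{1,(2-r/\epsilon)_+\}$ on $U$, extended by $0$ to $\Omega^*$.
Then $\dq\psi$ vanishes almost everywhere outside $\{\epsilon<r<2\epsilon\}$, and on this set
\begin{equation}\label{eq:psi}
|\dq\psi|\leq1/(2\epsilon)\leq1/r .
\end{equation}
For $u\in\D_0$, Lemma \ref{lem:hardy}(ii) gives $\|\psi u\|\leq4\epsilon\|D(\psi u)\|$, which implies \eqref{eq:estimate}.
Both sides of \eqref{eq:estimate} are continuous on $\D$. So it remains to show that a form $u\in\D$ which is orthogonal
to $\D_0$ in $\D$ is zero.

Since $\D_0$ contains the test forms, $\Delta u=-u$ on $\Omega^*$, and $u$ is smooth by ellipticity.
Since $(1-\psi)u\in\D_0$, we obtain from \eqref{eq:product}
\[
\|u\|_\D^2=(u,\psi u)_\D=(u,\psi u)+(Du,\psi Du)+(\dq u,E_\psi u)-(E_\psi\theta u,u).
\]
As $\epsilon\to0$, the first two terms on the right tend to $0$ by dominated convergence. We show that the last two do as well.

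If $|p+q-n|\geq2$, then $u/r\in L^2(U)$ by Lemma \ref{lem:decay}. By \eqref{eq:psi}, both terms are bounded by
$\|Du\|\,\|u/r\|_{\{r<2\epsilon\}}$, which tends to $0$.

The only other case is $p+q=n+1$. Here $g=\dq u$ is a smooth $L^2$-form of degree $n+2$, and $\Delta g=-g$ because $\Delta$ commutes with $\dq$.
By Lemma \ref{lem:decay}, $g/r$ and $\theta g$ are square-integrable on $\{r<1\}$. The first fact gives
\[
|(\dq u,E_\psi u)|\leq\|g/r\|_{\{r<2\epsilon\}}\|u\|\longrightarrow0 .
\]
The second shows that $\dq\theta u=-u-\theta g$ is square-integrable on $\{r<1\}$, so that $\psi\theta u\in\Dom\dq_w$.
As $u\in\Dom\dq_w^*$, we conclude that
\[
(E_\psi\theta u,u)=\big(\dq_w(\psi\theta u),u\big)-(\psi\,\dq\theta u,u)
=(\psi\theta u,\theta u)-(\psi\,\dq\theta u,u)\longrightarrow0 .
\]
In both cases $u=0$.
\end{proof}

\subsection{The $\dq_w$-Neumann operator}

Away from $A$ we use the classical local estimate. Let $q\geq1$ and $x\in\overline\Omega-A$.
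Then there are a neighborhood $V$ of $x$ and a constant $C$ such that
\begin{equation}\label{eq:kohn}
\|u\|_{W^{1/2,2}(\Omega\cap V)}\leq C\|u\|_\D\qquad\text{for all $u\in\D$ supported in $V$.}
\end{equation}
At interior points this follows from G\r{a}rding's inequality. At smooth strongly pseudoconvex boundary points it is
Kohn's subelliptic estimate (see \cite{Ko} and \cite[Chapters II--III]{FK}, and \cite[Section 1.2]{H} for the density of smooth forms).
By a partition of unity and Rellich's theorem, the restriction $\D\to L^2_{p,q}(\Omega\cap F)$ is therefore compact for every compact set
$F\subset\overline\Omega-A$.

\begin{thm}\label{thm:embedding}
Let $q\geq1$ and $p+q\neq n-1,n$. Then the inclusion $\D\hookrightarrow L^2_{p,q}(\Omega^*)$ is compact for the given metric $\gamma$,
and the conclusions of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
Replacing $\gamma$ by $\gamma_0$ changes neither the $L^2$-spaces nor $\dq_w$, and it replaces the inner products by equivalent ones.
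By Lemma \ref{lem:green}(ii), it suffices to prove compactness of the inclusion for $\gamma_0$.

Let $u_j\to0$ weakly in $\D$, with $\|u_j\|_\D\leq1$. For fixed $0<\epsilon<1/2$, the consequence of \eqref{eq:kohn} just noted shows that
$u_j\to0$ in $L^2$ on $\Omega^*-\{r<\epsilon\}$. Then \eqref{eq:estimate} gives
\[
\limsup_{j\to\infty}\|u_j\|\leq4\epsilon .
\]
Since $\epsilon$ is arbitrary, $u_j\to0$ in $L^2_{p,q}(\Omega^*)$, and the inclusion is compact.
Lemma \ref{lem:green}(i), applied with the metric $\gamma$, now gives all assertions of Theorem \ref{thm:main}.
\end{proof}

\subsection{The $\dq_s$-Neumann operator}

Let $\dq_s$ be the closure of $\dq$ on test forms in $\Omega^*$. As in \cite[Section 4.3]{R}, duality gives:

\begin{cor}
Under the assumptions of Theorem \ref{thm:main}, $\dq_s$ has closed range in bidegrees $(n-p,n-q)$ and $(n-p,n-q+1)$,
and the $\dq_s$-Neumann operator on $(n-p,n-q)$-forms is compact.
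\end{cor}

\begin{proof}
The conjugate-linear Hodge star is an isometry from $L^2_{p,q}$ onto $L^2_{n-p,n-q}$. Up to sign, it transforms $\dq_w^*$ into $\dq_s$
and $\dq_w$ into $\dq_s^*$. So it maps $\D$ isometrically onto $\Dom\dq_s\cap\Dom\dq_s^*$.
Apply Theorem \ref{thm:embedding} and Lemma \ref{lem:green}(i).
\end{proof}

\end{document}
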